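\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: \textit{#2}}

\title{Stabilizers of conjugacy classes in the automorphism group of a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the automorphisms of a right-angled Artin group which fix a given set of conjugacy classes form a group of type VF. More generally, the level 6 congruence subgroup of $Out(G_\Gamma;\cG,\cH^t)$ has a finite classifying space, for every family $\cG$ of special subgroups and every family $\cH$ of subgroups. This answers a question of Abgrall. We also bound the length of chains of stabilizers.
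\end{abstract}

\section{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $\cV$ defines a \textit{right-angled Artin group} $G_\Gamma$: the generators are the vertices, and the relations say that adjacent vertices commute. The groups $Aut(G_\Gamma)$ include both $Aut(F_n)$ and $GL_n(\ZZ)$. They are finitely generated by work of Servatius and Laurence (see \cite{S}, \cite{L}), and finitely presented by work of Day (see \cite{D1}).

In \cite{T1}, Toinet gave a finite presentation of the subgroup of $Aut(G_\Gamma)$ that fixes the conjugacy class of every vertex. For later work on that subgroup, see \cite{KP}, \cite{AGM} and \cite{AG}. Our subject is the stabilizer of an arbitrary set of conjugacy classes, and its finiteness properties in all dimensions. A group is of \textit{type F} if it has a finite classifying space, and of \textit{type VF} if some subgroup of finite index is of type F. A \textit{special subgroup} of $G_\Gamma$ is one generated by a subset of $\cV$.

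\begin{definition}
Let $\cG$ and $\cH$ be families of subgroups of a group $G$. The McCool group $Out(G;\cG,\cH^t)$ consists of the classes of those automorphisms that send each member of $\cG$ to a conjugate, and agree on each member of $\cH$ with an inner automorphism. For a subgroup $A$ of $Aut(G)$ or $Out(G)$, we write $A[6]$ for the kernel of the action of $A$ on $H_1(G;\ZZ/6)$.
\end{definition}

For free groups, stabilizers of finitely many conjugacy classes are finitely presented by a theorem of McCool (see \cite{M}). Guirardel and Levitt proved that $Out(G;\cH^t)$ is of type VF when $G$ is toral relatively hyperbolic (see \cite{GL}). For right-angled Artin groups, the closest earlier results are the following.
\begin{itemize}
\item The stabilizer in $Aut(G_\Gamma)$ of finitely many conjugacy classes is finitely presented (Day, \cite{D2}).
\item The group $Out(G_\Gamma;\cG,\cH^t)$ is of type VF if both $\cG$ and $\cH$ consist of special subgroups (Day and Wade, \cite{DW}).
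\item Its intersection with the \textit{untwisted} subgroup is of type VF if $\cG$ consists of special subgroups and $\cH$ is a finite family of finitely generated subgroups (Abgrall, \cite{A}).
\item For such $\cH$, the group $Out(G;\cH^t)$ is finitely generated for every compact special group $G$ (Fioravanti, \cite{F}).
\end{itemize}
Abgrall points out in the introduction of \cite{A} that, once twists are allowed, type VF is open even for the stabilizer of finitely many conjugacy classes. We settle this question, with no hypothesis on $\cH$.

\begin{theorem}\label{main}
Let $\cG$ be a family of special subgroups of $G_\Gamma$, and let $\cH$ be any family of subgroups of $G_\Gamma$. Then $Out(G_\Gamma;\cG,\cH^t)[6]$ and its preimage in $Aut(G_\Gamma)$ are of type F.
\end{theorem}

\begin{corollary}
The pointwise stabilizer of any set of conjugacy classes of $G_\Gamma$, in $Aut(G_\Gamma)$ or in $Out(G_\Gamma)$, is of type VF.
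\end{corollary}

The hypothesis on $\cG$ cannot be weakened to finite generation (see Remark \ref{sharp}). Unlike \cite{T1}, we do not write down presentations. Infinite families are handled by the next theorem, an analogue of the chain condition of \cite{GL}. Its second assertion proves Conjecture 8.4 of \cite{A}.

\begin{theorem}\label{chain}
There is a bound, depending only on $\Gamma$, on the length of a chain of subgroups of $Aut(G_\Gamma)$ each of which is the pointwise stabilizer of a set of elements and conjugacy classes. The same bound holds for chains of fixed subgroups of automorphisms of $G_\Gamma$.
\end{theorem}

To prove Theorem \ref{main}, we consider automorphisms of a graph of right-angled Artin groups which fix finitely many loops. We choose a largest irreducible direct factor $Q$ of a vertex group. The group under study acts cocompactly on a contractible complex of splittings of $Q$. After a second such action, the cell stabilizers are groups of the same kind, for a graph of smaller groups with more loops. The induction ends when all vertex groups are abelian, and there the theory of arithmetic groups applies.

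The complex of splittings is made of minimal cuts. Its study borrows Bergman's norm (see \cite{Be}), the thin cuts of Dicks and Dunwoody (see \cite{DD}), and Hatcher's surgery argument (see \cite{H}). The circular structure of crossing minimal cuts goes back to \cite{DKL}; see also \cite{CM} for line patterns in free groups.

\section{Preliminaries}

Write $G=G_\Gamma$. For $\Delta\subset\cV$, let $G_\Delta$ be the special subgroup generated by $\Delta$, and let $\Delta^\perp$ be the set of vertices adjacent to every vertex of $\Delta$. We set $lk(v)=\{v\}^\perp$ and $st(v)=lk(v)\cup\{v\}$. A conjugate of $G_\Delta$ is a \textit{parabolic subgroup of type} $\Delta$. We call $\Delta$, or $G_\Delta$, \textit{irreducible} if $\Delta$ does not span a join of two non-empty graphs. We denote by $\chi_v:G\to\ZZ$ the exponent sum of $v$, and by $ad(g)$ the map $h\mapsto ghg^{-1}$.

We use the following known facts (see \cite{AM} for (P2) and (P3), and \cite{DW}, Corollary 4.7, for (P5)).
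\begin{description}
\item[(P1)] Killing the other vertices defines a retraction $G\to G_\Delta$. Hence, if $K$ and $gKg^{-1}$ lie in a parabolic subgroup $P$, then $ad(g)$ agrees on $K$ with $ad(p)$ for some $p\in P$.
\item[(P2)] Intersections of parabolic subgroups are parabolic. A parabolic subgroup contained in $G_\Delta$ is conjugate in $G_\Delta$ to a special subgroup. Chains of parabolic subgroups therefore have bounded length.
\item[(P3)] The normalizer of $G_\Delta$ is $G_\Delta\times G_{\Delta^\perp}$. It is self-normalizing. It is proper if $G$ is irreducible and $\emptyset\neq\Delta\neq\cV$.
\item[(P4)] The group $G$ is torsion-free and has unique roots.
\item[(P5)] Every element of $Aut(G)[6]$ is a product of inversions, partial conjugations and transvections.
\end{description}
Here a partial conjugation conjugates a component of $\Gamma\setminus st(v)$ by $v$, and a transvection is a map $w\mapsto vw$ with $lk(w)\subset st(v)$. Checking on these generators, we obtain:
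\begin{description}
\item[(P6)] If $G=G_\Lambda\times G_{\Lambda^\perp}$ with $\Lambda$ irreducible and $|\Lambda|\geq2$, then $Aut(G)[6]$ preserves $G_{\Lambda^\perp}$.
\end{description}

Type F is closed under extensions. A group is of type F if it acts on a contractible CW complex with finitely many orbits of cells, in such a way that each cell stabilizer fixes its cell pointwise and is of type F (see \cite{G}, Chapter 7). Actions on graphs are always without inversions, and a \textit{cell} of a graph is a vertex or an edge.

\medskip

The next lemma is the reason for the number 6. See \cite{Gu} for aperiodicity results of this kind in free products.

\begin{lemma}\label{periodic}
Let $\alpha\in Aut(G)[6]$ preserve a parabolic subgroup $R$, and let $h\in G$. If $\alpha^n(h)$ is conjugate to $h$ by an element of $R$ for some $n\geq1$, then so is $\alpha(h)$.
\end{lemma}

\begin{proof}
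We may assume that $R$ is special. Then $G'=\langle G,t\mid[t,R]=1\rangle$ is a right-angled Artin group, and $\alpha$ extends to an element of $Aut(G')[6]$ fixing $t$. By Collins' Lemma, $th$ and $th'$ are conjugate in $G'$ if and only if $h$ and $h'$ are conjugate by an element of $R$. So the conjugacy class of $th$ has a finite period $m$ under $\alpha$.

Let $p\in\{2,3\}$. By \cite{T2}, Theorem 6.15, non-conjugate elements of a right-angled Artin group remain non-conjugate in some finite $p$-quotient. Hence the $m$ classes of the orbit remain distinct in a finite $p$-group which is the quotient of $G'$ by a characteristic subgroup. The automorphism induced by $\alpha$ on this $p$-group is trivial on the Frattini quotient, so its order is a power of $p$. Thus $m$ is both a power of 2 and a power of 3.
\end{proof}

\begin{lemma}\label{pointwise}
Let $H\leq G$, and let $\varphi:H\to G$ be a homomorphism sending every element to a conjugate. Then $\varphi$ is the restriction of an inner automorphism.
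\end{lemma}

\begin{proof}
Theorem 7.1 of \cite{AMS} gives this conclusion for any torsion-free group acting coboundedly on a hyperbolic space, provided that $H$ is not cyclic and contains a loxodromic WPD element of that action. We reduce to this case.

Let $T_v$ be the Bass--Serre tree of $G$ viewed as an HNN extension with stable letter $v$. By (P2), the smallest parabolic subgroup containing $H$ is already the smallest one containing some finitely generated subgroup of $H$. By Serre's lemma, its type is the set of $v$ such that some element of $H$ is hyperbolic in $T_v$. This set is the same for $H$ and $\varphi(H)$. After conjugating and using (P1), we may assume that it is $\cV$. The map $\varphi$ descends to the projection of $H$ on each direct factor, so we may also assume that $G$ is irreducible. The case where $H$ is cyclic is clear.

Otherwise, fix $v$. Choose $g\in H$, hyperbolic in $T_v$, so that the pointwise stabilizer $P$ of its axis $\ell$ is minimal. By (P2), $P$ is the pointwise stabilizer of every long enough segment of $\ell$. Let $h\in H$. If $\ell\cap h\ell$ is unbounded, then $P=hPh^{-1}$. If not, the axis of $g^nhg^nh^{-1}$ contains long segments of $\ell$ and of $h\ell$ for large $n$, and minimality again gives $P=hPh^{-1}$. So $H$ normalizes $P$, and $P=1$ by (P3). A hyperbolic element whose axis contains a segment with trivial pointwise stabilizer is WPD (see \cite{MO}).
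\end{proof}

By Lemmas \ref{periodic} and \ref{pointwise}, applied with $R=H=G$, the group $Out(G)[6]$ is torsion-free. The next lemma uses the Tits representation of a Coxeter group containing $G$ (compare \cite{HW}).

\begin{lemma}\label{trace}
There is a faithful representation $r:G\to GL_{2|\cV|}(\ZZ[t])$ such that only finitely many conjugacy classes of $G$ have any given trace.
\end{lemma}

\begin{proof}
Let $I=\cV\times\{1,2\}$. Set $\beta(i,i)=-2$, set $\beta(i,j)=0$ if the vertices underlying $i$ and $j$ are adjacent, and set $\beta(i,j)=t$ otherwise. The maps $\sigma_i:e_j\mapsto e_j+\beta(i,j)e_i$ are involutions, and $\sigma_i$ commutes with $\sigma_j$ when $\beta(i,j)=0$. Put $r(v)=\sigma_{(v,1)}\sigma_{(v,2)}$. Expanding the product gives
\[tr(\sigma_{i_1}\cdots\sigma_{i_l})=|I|+\sum\beta(j_1,j_2)\beta(j_2,j_3)\cdots\beta(j_k,j_1),\]
where the sum is over the non-empty subsequences $(j_1,\dots,j_k)$ of $(i_1,\dots,i_l)$.

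A cyclically reduced word of length $m\geq1$ in $G$ gives a cyclic sequence of length $2m$. Between an occurrence of $i$ in this sequence and the next one, there is some $j$ with $\beta(i,j)=t$. A non-zero term with a factor $-2$ can therefore be extended to a term of higher degree. So the terms of top degree have coefficient 1 and do not cancel. Some $i$ occurs at least $m/|\cV|$ times, so the trace has degree at least $2m/|\cV|$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
The group $Aut(G)$ acts by precomposition on the variety of representations of $G$ in $GL_{2|\cV|}$ over an algebraic closure of $\QQ(t)$. For a stabilizer $A$, let $V(A)$ be the Zariski closure of the $A[6]$-orbit of $r$. Let $A'\subset A$ be stabilizers with $\dim V(A')=\dim V(A)$. We claim that $A'[6]=A[6]$.

Some irreducible component of $V(A')$ is a component of $V(A)$. It contains a point $r\circ\beta$ with $\beta\in A'[6]$, and it is preserved by a subgroup $B$ of finite index in $A[6]$. Suppose that $A'$ fixes the conjugacy class of $w$. The trace of $w$ is constant on $V(A')$, so $tr\,r(\beta\alpha(w))=tr\,r(w)$ for all $\alpha\in B$. By Lemma \ref{trace}, the class of $w$ has a finite $A[6]$-orbit. By Lemma \ref{periodic}, it is fixed by $A[6]$. If $A'$ fixes an element $w$, we argue likewise with the matrix of $w$ in place of its trace, and with $R=1$. This proves the claim.

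So, at each step of a chain, either $\dim V(A)$ or the image of $A$ in the finite group $GL_{|\cV|}(\ZZ/6)$ changes. This bounds the length. For the second assertion, note that the fixed subgroup of an automorphism is also the fixed subgroup of its own pointwise stabilizer.
\end{proof}

\section{Invariant trees}

Throughout this section, $Q=G_\Lambda$ is irreducible and $|\Lambda|\geq2$. We consider two kinds of $Q$-trees.
\begin{description}
\item[Star trees:] Let $\Delta_0,\dots,\Delta_k$ be proper subsets of $\Lambda$ which cover all vertices and edges of $\Lambda$, with $\Delta_i^\perp=\emptyset$ for all $i$ and $\Delta_i\cap\Delta_j\subset\Delta_0$ for $i\neq j$. Then $Q$ is obtained by amalgamating each $G_{\Delta_i}$ ($i\geq1$) to $G_{\Delta_0}$ along $G_{\Delta_i\cap\Delta_0}$. A \textit{star tree} is the Bass--Serre tree of such a decomposition.
\item[Free splittings:] A \textit{free splitting} is a non-trivial minimal $Q$-tree with trivial edge stabilizers, in which vertices with trivial stabilizer have valence at least 3.
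\end{description}

For a tree $T$ of either kind, let $A(T)$ be the group of $\alpha\in Aut(Q)[6]$ for which there is an $\alpha$-equivariant automorphism of $T$ inducing the identity on $T/Q$. This automorphism is unique, so $A(T)$ acts on $T$. For star trees, uniqueness holds because vertex stabilizers are self-normalizing. For free splittings, it follows from minimality and from this remark: an automorphism which commutes with two hyperbolic elements having distinct axes fixes both axes pointwise. Indeed, it translates along each axis and preserves the projection of the other.

\begin{lemma}\label{FH}
Let $T$ be a star tree, or a free splitting with parabolic vertex stabilizers. Let $H\leq Q$ be finitely generated. There is a non-empty subtree $F(H)$ of $T$ on which the centralizer $C_Q(H)$ acts cocompactly, and such that every $\alpha\in A(T)$ fixing $H$ pointwise preserves each $C_Q(H)$-orbit of cells of $F(H)$. If $H$ is elliptic, then $F(H)$ is its fixed subtree.
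\end{lemma}

\begin{proof}
Suppose that $H$ is elliptic. If it fixes the cells $t$ and $gt$, then by (P1) we may multiply $g$ by an element of $Q_t$ so that it centralizes $H$. Hence $Fix(H)/C_Q(H)$ embeds in $T/Q$, which is enough.

Otherwise, let $h\in H$ be hyperbolic with axis $\ell$. If $H$ does not preserve $\ell$, then $\alpha$ and $C_Q(H)$ fix $\ell$ pointwise, and we take for $F(H)$ a vertex of $\ell$.

If $H$ preserves $\ell$, take $F(H)=\ell$. The pointwise stabilizer $P$ of $\ell$ is parabolic and is normalized by the stabilizer of $\ell$. By (P3) and (P4), the latter is $P\times\langle u\rangle$ with $u$ hyperbolic. In particular, $u\in C_Q(H)$. Let $t$ be a vertex of $\ell$, write $\alpha t=gt$, and set $\beta=ad(g^{-1})\alpha$. Then $\beta$ preserves $R=Q_t$. Since $\alpha$ translates along $\ell$, we have $\alpha^nt=h^kt$ for some $n\geq1$ and some $k$. Thus $\beta^n=ad(h^kr)^{-1}\alpha^n$ with $r\in R$, and $\beta^n(h)=r^{-1}hr$. By Lemma \ref{periodic}, $g^{-1}hg=r_1^{-1}hr_1$ for some $r_1\in R$. Now $gr_1^{-1}$ commutes with $h$, so it preserves $\ell$, and $\alpha t=gr_1^{-1}t\in\langle u\rangle t$.
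\end{proof}

Let $T$ be as in Lemma \ref{FH}, and let $P$ be a self-normalizing parabolic subgroup of $Q$. We denote by $T_P$ the fixed subtree of $P$ if $P$ is elliptic, and its minimal subtree otherwise.

\begin{lemma}\label{TP}
Let $P$, $P'$ be self-normalizing parabolic subgroups, possibly equal, which are elliptic if $T$ is a free splitting. If $\alpha\in A(T)$ preserves $P$ and $P'$, then it preserves each $(P\cap P')$-orbit of cells of $T_P\cap T_{P'}$.
\end{lemma}

\begin{proof}
Suppose that $P$ is elliptic. Since $C_Q(P)\subset P$, the previous proof shows that $T_P$ embeds in $T/Q$, so $\alpha$ fixes it pointwise. We may therefore assume that neither group is elliptic and that $T$ is a star tree. Let $\Sigma$ be its standard fundamental domain.

Write $P=gG_\Delta g^{-1}$. The set $G_\Delta\Sigma$ is connected, so $T_P\subset Pg\Sigma$ and $T_P/P$ embeds in $T/Q$. Let $t$ be a cell of $T_P\cap T_{P'}$. Then $\alpha t=pt=p't$ with $p\in P$ and $p'\in P'$. After conjugating, we may assume that $t\in\Sigma$. Let $\rho$ be the retraction onto the special subgroup $Q_t$. As $t\in gG_\Delta\Sigma$, we can choose $g$ in $Q_t$. Hence $\rho(P)\subset P$, and likewise $\rho(P')\subset P'$. The coset $pQ_t$ contains a single element of $\ker\rho$, namely $p\rho(p)^{-1}=p'\rho(p')^{-1}$. This element lies in $P\cap P'$ and sends $t$ to $\alpha t$.
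\end{proof}

\begin{definition}
A pattern in $Q$ consists of:
\begin{itemize}
\item a $Q$-set $D$ with finitely many orbits, whose stabilizers $P_d$ are proper parabolic subgroups;
\item finitely many $Q$-orbits of ordered pairs of points of $D$, these pairs being called turns;
\item finitely many elements $h_i\in Q$.
\end{itemize}
A symmetry of the pattern is an element $\alpha\in Aut(Q)[6]$ fixing the conjugacy class of each $h_i$, together with an $\alpha$-equivariant bijection of $D$ which preserves each orbit of points and each orbit of turns.
\end{definition}

We regard $D$ as a graph whose edges are the turns. A component is \textit{free} if $P_d=1$ for all its points. Let $\cH_D$ be the family formed by the stabilizers of the components and the groups $\langle h_i\rangle$. These groups are finitely generated and fall into finitely many conjugacy classes. A point $d$ with $P_d=1$ has finite valence, and:
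\begin{equation}\label{rigid}
\text{a symmetry which fixes a point $d$ with $P_d=1$ fixes its neighbours.}
\end{equation}
So a symmetry which fixes a point of a free component fixes that component pointwise, and is the identity on its stabilizer.

\begin{proposition}\label{complex}
For every pattern there is a contractible simplicial complex $\cK$, whose simplices are $Q$-trees, with the following properties.
\begin{enumerate}
\item Either $\cK$ is a single star tree, or its simplices are free splittings in which every $P_d$ is elliptic.
\item The symmetries preserve $\cK$, and a symmetry which preserves a simplex $T$ lies in $A(T)$.
\item The simplices of $\cK$ lie in finitely many orbits of $Out(Q;\cH_D^t)$.
\end{enumerate}
\end{proposition}

We shall use a standard consequence of the theorems of Grushko and Kurosh.

\begin{remark}\label{grushko}
Let $Q=R_1*\cdots*R_k*F$ be a Grushko decomposition relative to a family of subgroups, and fix a basis of the free group $F$. Up to automorphisms which are conjugations on each $R_i$, there are finitely many free splittings in which the family is elliptic. They have representatives in which each vertex group is, up to conjugacy, generated by some of the $R_i$ and some basis elements.

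For the family $\{P_d\}$, join two vertices of $\Lambda$ when they are adjacent or lie in the type of a common $P_d$. The resulting components give the $R_i$, except for isolated vertices lying in no type, which form a basis of $F$. So a free splitting in which all $P_d$ are elliptic has vertex groups of the form $\theta(P)$, where the groups $P$ are parabolic and $\theta\in Aut(Q)$ is a conjugation on each $P_d$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{complex}]
Call $\Delta\subset\Lambda$ \textit{invariant} if all symmetries preserve the conjugacy class of $G_\Delta$. A symmetry lies in $A(T)$, for a star tree $T$, as soon as it preserves each pair $(G_{\Delta_0},G_{\Delta_i})$ up to simultaneous conjugation.

\step{1}{The case where $\Lambda$ is connected.}
Let $L\subset\Lambda$ be minimal such that $\Lambda\setminus L$ is disconnected. Every vertex of $L$ has a neighbour in every component of $\Lambda\setminus L$. Let $\Delta$ be $L$, or $L\cup Y$ for a component $Y$ with at least two vertices. If $w\in\Delta$ and $lk(w)\subset st(v)$, then $v\in\Delta$. If $v\notin\Delta$, then $\Delta\setminus st(v)$ lies in a single component of $\Lambda\setminus st(v)$: connect it through a component of $\Lambda\setminus L$ not containing $v$. So $\Delta$ is invariant by (P5).

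Let $\Delta_0=L\cup L^\perp$, which is proper by (P3). Let the other $\Delta_i$ be the sets $L\cup Y$ with $Y\not\subset L^\perp$; such components $Y$ have at least two vertices. A symmetry normalized to preserve $G_L$ preserves $G_{\Delta_0}$, and sends $G_{\Delta_i}$ to a conjugate containing $G_L$. By (P1), the conjugating element can be taken in $G_{\Delta_0}$. We let $\cK$ be this star tree.

\step{2}{The case where $\Lambda$ is disconnected, but no free splitting makes all the $P_d$ elliptic.}
Components of $\Lambda$ with at least two vertices are invariant by (P5), and the types of the $P_d$ are invariant. If $\Lambda$ has no edges, some $P_d$ is non-trivial. So there is a non-empty proper invariant union of components. Let $U$ be a maximal one. The type $\Delta_0$ of some $P_d$ meets both $U$ and $\Lambda\setminus U$. Call \textit{parts} the set $U$ and the components outside $U$.

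Let $Y$ be a part which meets $\Delta_0$ and is not contained in it. Then $Y$ is invariant. Let $\alpha$ be a symmetry preserving $G_{\Delta_0}$. The group $\alpha(G_{Y\cap\Delta_0})=\alpha(G_Y)\cap G_{\Delta_0}$ is parabolic, and it has type $Y\cap\Delta_0$ because $\alpha$ is trivial on $H_1(Q;\ZZ/6)$. By (P2) and the malnormality of $G_Y$, the group $\alpha(G_Y)$ is conjugate to $G_Y$ by an element of $G_{\Delta_0}$.

It follows that the union of the parts meeting $\Delta_0$ is invariant, so it equals $\Lambda$. Thus $\Delta_0$ and the parts not contained in it define a star tree, which we take for $\cK$.

\step{3}{Minimal cuts.}
From now on, some free splitting makes all the $P_d$ elliptic. Note first that if $\alpha\in Aut(Q)[6]$ preserves a free splitting $T$, then $\alpha\in A(T)$. Indeed, $\alpha$ fixes the vertices of $T/Q$ with non-trivial group, since these groups have independent non-zero images in $H_1(Q;\ZZ/3)$. Attach a fixed loop at each such vertex. We get a graph of rank at least 2 without leaves, and an automorphism of such a graph which is trivial on homology modulo 3 is the identity.

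Let $\Omega$ be the space of ends of $Q$, and let $\partial P\subset\Omega$ denote the limit set of a subgroup $P$. Clopen subsets of $\Omega$ are represented by subsets of $Q$ with finite coboundary in the Cayley graph. We write $c^*=\Omega\setminus c$, and we say that $c$ \textit{splits} a set which meets both $c$ and $c^*$. The \textit{corners} of $c$ and $c'$ are the four intersections of $c$ or $c^*$ with $c'$ or $c'^*$. The sets \textit{cross} if no corner is empty, and are \textit{nested} otherwise. A set nested with two crossing sets is nested with their corners.

We recall the usual dictionary (see \cite{DD}). A non-empty proper clopen set is not sent to itself or to its complement by any $g\neq1$, and only finitely many of its translates cross a given clopen set. Each edge of a free splitting defines two complementary clopen \textit{half-spaces}. This identifies free splittings with non-empty, nested, $Q$-invariant families of non-empty proper clopen sets which are closed under complement. The number of orbits in such a family is bounded by Grushko's theorem. A finitely generated subgroup $P$ is elliptic if and only if no half-space splits $\partial P$.

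A \textit{cut} is a non-empty proper clopen set which splits no $\partial P_d$. We define two kinds of \textit{lines}, each with two \textit{feet}.
\begin{itemize}
\item[(a)] Let $d,d'$ have non-trivial stabilizers and be joined by a path of length at most $2|D/Q|+1$ whose interior points have trivial stabilizers. Then $(d,d')$ is a line, with feet $\partial P_d$ and $\partial P_{d'}$.
\item[(b)] Choose finite generating sets for the groups $\langle h_i\rangle$ and for the stabilizer of one free component in each orbit. Call \textit{test elements} the elements of length at most 18 in one of these groups. If $h$ is conjugate to a test element and $\partial\langle h\rangle$ has two points, then this unordered pair is a line, whose feet are the two points.
\end{itemize}
There are finitely many orbits of lines, and by \eqref{rigid} the symmetries permute the lines. Every point of a non-free component is within distance $|D/Q|$ of a point with non-trivial stabilizer. So any two points with non-trivial stabilizers in that component are linked by a chain of lines of kind (a). Consequently:
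\begin{equation}\label{ell}
\begin{minipage}{0.85\textwidth}
if the half-spaces of a free splitting are cuts which separate the feet of no line of kind (a), then the stabilizers of the non-free components are elliptic.
\end{minipage}
\end{equation}

For disjoint cuts $c,c'$, let $E(c,c')$ be the set of lines with one foot in each. The \textit{weight} of $c$ is $\omega(c)=|E(c,c^*)|$. It is finite. To see this, let $U\subset Q$ represent $c$. All but finitely many left cosets of a finitely generated subgroup lie in $U$ or in its complement, which deals with kind (b). Each coset $gP_d$ with $P_d\ne1$ is moreover almost contained in $U$ or in its complement. So, for all but finitely many $g$, we have $g\partial P_d\subset c$ if and only if $g\in U$. This deals with kind (a).

Let $\kappa$ be the least weight of a cut, and call a cut \textit{minimal} if it has weight $\kappa$. For crossing cuts we have
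\[\omega(c\cap c')+\omega(c^*\cap c'^*)=\omega(c)+\omega(c')-2|E(c\cap c'^*,c^*\cap c')|.\]
Therefore:
\begin{equation}\label{corner}
\begin{minipage}{0.85\textwidth}
the corners of two crossing minimal cuts are minimal, and no line joins opposite corners.
\end{minipage}
\end{equation}

If some minimal cut crosses no minimal cut, then all such cuts together form a free splitting preserved by the symmetries. We take it for $\cK$, as a single vertex. \textit{We now assume that every minimal cut crosses a minimal cut.} Let $\cK$ be the complex whose simplices are the free splittings all of whose half-spaces are minimal cuts. It is a flag complex, whose vertices are the families $[c]=\{gc,gc^*\mid g\in Q\}$ with $c$ minimal and nested with its translates. Properties 1 and 2 hold.

\step{4}{The complex $\cK$ is non-empty, and every minimal cut is a finite Boolean combination of the half-spaces of any maximal simplex.}
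For a finite set $\Phi$ of edges of the Cayley graph, let $\delta_j(\Phi)$ be the number of paths of length $j$ which traverse $\Phi$ an odd number of times. Order the sequences $\delta(\Phi)=(\delta_1(\Phi),\delta_2(\Phi),\dots)$ lexicographically.

These sequences form a well-ordered set. Indeed, along a strictly decreasing sequence $\delta(\Phi_k)$, each coordinate is eventually constant, and the limit is smaller than every term. The cardinality of $\Phi_k$ is bounded. After passing to a subsequence, $\Phi_k$ is a disjoint union of translates of fixed sets $\Psi_1,\dots,\Psi_l$ whose mutual distances tend to infinity. The limit is then $\sum\delta(\Psi_i)$, which is at least $\delta(\Phi_k)$ in every coordinate. This is a contradiction.

Let $\|c\|$ be the least value of $\delta$ on the coboundary of a set representing $c$. If $c$ and $c'$ cross, some path joins representatives of $c\cap c'^*$ and $c^*\cap c'$. Counting paths as we counted lines, we get
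\begin{equation}\label{norm}
\|c\cap c'\|+\|c^*\cap c'^*\|<\|c\|+\|c'\|.
\end{equation}

Let $\sigma$ be a simplex of $\cK$, possibly empty, and let $\mathcal M$ be the set of minimal cuts nested with all half-spaces of $\sigma$. If a minimal cut $c$ crosses a half-space $b$ of $\sigma$, then $c\cap b$ and $c\cap b^*$ are minimal and cross fewer half-spaces of $\sigma$. So every minimal cut is a finite union of members of $\mathcal M$. Call $c\in\mathcal M$ \textit{thin} if it is not a Boolean combination of members of $\mathcal M$ of smaller norm. By well-ordering, the thin cuts generate all minimal cuts.

Suppose that two thin cuts $c,c'$ cross, with $\|c\|\leq\|c'\|$. Their corners lie in $\mathcal M$. One corner in $c'$ and one corner in $c'^*$ have norm at least $\|c'\|$. By \eqref{norm}, the corners opposite to these two have norm less than $\|c\|$. In particular the first two are not opposite to each other, so the last two have union $c$ or $c^*$. This contradicts the thinness of $c$. Hence $\sigma$ and the thin cuts together form a simplex, which proves the claim.

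\step{5}{The complex $\cK$ is contractible.}
Fix a vertex $[c]$, and let $K$ be a finite full subcomplex. We show that $K$ is null-homotopic in $\cK$, by induction on the number of half-spaces of vertices of $K$ which cross $c$. If there are none, then $K$ lies in the star of $[c]$. Otherwise, let $a$ be such a half-space, minimal for inclusion. The cut $a'=a\cap c$ is minimal by \eqref{corner}.

A half-space $b\subsetneq a$ of a vertex of $K$ is nested with $c$, and contains neither $c$ nor $c^*$. So $b\subset c$ or $b\subset c^*$. It follows that $a'$ is nested with all half-spaces of $[a]$ and of the neighbours of $[a]$ in $K$.

We check that $a'$ is nested with $ga'$ for $g\neq1$. This is clear if $a\cap ga=\emptyset$, and it follows from the last paragraph if one of $a$, $ga$ contains the other. In the remaining case, $ga^*\subsetneq a$ and $g^{-1}a^*\subsetneq a$. Then $ga^*\subset c_1$ and $a^*\subset c_2$ for some $c_1\in\{c,c^*\}$ and $c_2\in\{gc,gc^*\}$. As $a$ crosses $c_1$ and $ga$ crosses $c_2$, the sets $c_1\cap c_2$, $c_1^*\cap c_2$ and $c_1\cap c_2^*$ are non-empty. Hence $c_1^*\cap c_2^*=\emptyset$. The sets $a^*\cup c_1^*$ and $ga^*\cup c_2^*$ are therefore disjoint. The first contains $a'$ or its complement, and the second contains $ga'$ or its complement, as required.

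So $[a']$ is a vertex, and replacing $[a]$ by $[a']$ gives a map $K\to\cK$ contiguous to the inclusion. A translate of $c$ which crosses $a'$ also crosses $a$, and $c$ itself does not cross $a'$. Thus fewer half-spaces of $[a']$ than of $[a]$ cross $c$, and the induction applies.

\step{6}{Property 3.}
Suppose that $\kappa=0$. In every simplex, all test elements are elliptic. By Serre's lemma and \eqref{ell}, all members of $\cH_D$ are elliptic, and Remark \ref{grushko} applies.

Suppose now that $\kappa>0$. Let $c=u\sqcup v$, with $c$, $u$, $v$ minimal. Then $E(u,v)$, $E(u,c^*)$ and $E(v,c^*)$ each have $\kappa/2$ elements. The partition of $E(c,c^*)$ into the last two sets does not depend on the decomposition. Indeed, let $c=u'\sqcup v'$ be another one. If $u$ and $v$ both met $u'$ and $v'$, then \eqref{corner} would give $E(c,c^*)=\emptyset$. So we may assume that $u\subset u'$, and then $E(u,c^*)=E(u',c^*)$. A minimal cut crossing $c$ decomposes both $c$ and $c^*$, and by \eqref{corner} the two partitions agree. We call their two parts the \textit{bundles} of $c$.

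Let $T$ be a maximal simplex, and let $y$ be a vertex of $T$. A \textit{branch} at $y$ is the half-space of an edge at $y$ on the side away from $y$. Call two distinct branches $b,b'$ \textit{linked} if $E(b,b')$ is a bundle of both. This defines a graph $W_y$ of valence at most 2.

Let $u$ be a minimal cut which is a union of $m$ branches. \textit{We claim that these can be numbered $b_1,\dots,b_m$ so that consecutive ones are linked, and the two remaining bundles, of $b_1$ and $b_m$, are the bundles of $u$.} Let $m\geq2$, and take a minimal cut $c$ crossing $u$. If $c$ splits a branch $b\subset u$, then it crosses $b$. Both $c\cup b$ and $c\cap b^*$ are then minimal, and at least one of them still crosses $u$. We may thus assume that $c$ splits no branch in $u$. Now $u\cap c$ and $u\cap c^*$ are minimal cuts made of fewer branches. They share one bundle, and their other bundles are those of $u$. The claim follows by induction.

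If $Q_y=1$, we apply the claim to the complement of a branch, and find that $W_y$ is a cycle of length at least 3.

Suppose that $Q_y\neq1$, so that there are infinitely many branches. Let $u$ be as above and let $c$ be a minimal cut crossing it. By Step 4, after replacing $c$ by $c^*$ if necessary, $c$ lies in a finite union of branches. Starting from $u\cup c$, add one at a time the branches which it splits. By \eqref{corner}, we obtain a minimal cut which is a finite union of branches and strictly contains $u$. So every component of $W_y$ is infinite. As $Q_y$ acts freely on the branches with finitely many orbits, every component is a bi-infinite path with infinite cyclic stabilizer.

In both cases, a bundle which enters $y$ through one edge leaves it, whole, through another. All lines of a bundle are therefore separated by the same bi-infinite path of edges of $T$. This is impossible for a line of kind (a). Two hyperbolic elements with the same axis have a common power, so they define the same line. Hence each bundle is a single line and $\kappa=2$. Moreover, two distinct axes of conjugates of test elements share at most one edge, since the two bundles of a branch lead to different branches.

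\textit{Every $H\in\cH_D$ is elliptic in $T$ or cyclic.} By \eqref{ell}, we need only consider the groups in (b). If such a group $H$ is not elliptic, it has a hyperbolic element $a$ of length at most 2. Suppose that a generator $h$ does not preserve the axis of $a$, and set $b=hah^{-1}$. The axes of $a$ and $b$ share at most one edge. So the test element $b^4a^4$ is hyperbolic, and its axis shares at least two edges with each of them. This is a contradiction. Hence $H$ preserves a line of $T$, and is cyclic.

It remains to count maximal simplices. By Step 4, they all have the same non-trivial vertex stabilizers. Choose representatives $R_i$ of their conjugacy classes, and let $R_i=Q_y$. A minimal cut disjoint from $\partial R_i$ lies in a finite union of branches at $y$. It meets only one component of $W_y$, as otherwise its weight would be at least $2\kappa$. Conversely, a finite union of consecutive branches is a minimal cut. So the components of $W_y$ correspond equivariantly to those of the intersection graph of the minimal cuts disjoint from $\partial R_i$, and this graph does not depend on $T$. Choose once and for all a component in each $R_i$-orbit, and a generator $z$ of its stabilizer.

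Describe $T$ by a graph of groups whose non-trivial vertex groups are the $R_i$. As lifts of the edges at $y$, take consecutive branches forming a fundamental domain for $\langle z\rangle$ in each chosen component. Each hyperbolic test element is then represented by a cyclic word whose vertex letters are among $1$ and the $z^{\pm1}$. If the element is the $p$-th power of an element which is not a proper power, the word has at most $2p$ times as many edges as $T/Q$, because $\kappa=2$. So there are finitely many possibilities for the graph of groups together with these words.

Two simplices with the same data differ by an automorphism which is a conjugation on each $R_i$ and fixes the conjugacy classes of the hyperbolic test elements. Each member of $\cH_D$ is elliptic, or is cyclic and contains a conjugate of a hyperbolic test element. By (P4), the class of this automorphism lies in $Out(Q;\cH_D^t)$.
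\end{proof}

\section{Proof of the main theorem}

We first enlarge the class of groups under study.

\begin{definition}
A model $M$ consists of the following data.
\begin{itemize}
\item A group $\Pi$ acting on a tree $X$ with finite quotient.
\item A homomorphism $\pi:\Pi\to G$ which maps the stabilizer $\Pi_x$ of each cell $x$ isomorphically onto a parabolic subgroup. The type of this subgroup is called the type of $x$.
\item A finite set $W$ of pairs $(x,w)$, where $x$ is a vertex of $X$ and $w\in\Pi$.
\item A finite set of bands. A band is a pair $(B,v)$, where $v\in\cV$ and $B$ is a connected subgraph of $X/\Pi$ all of whose types lie in $st(v)$.
\end{itemize}
An automorphism of $M$ is a pair $s=(\alpha,\phi)$, where $\alpha\in Aut(\Pi)$ and $\phi$ is an $\alpha$-equivariant automorphism of $X$, such that:
\begin{itemize}
\item $\phi$ induces the identity on $X/\Pi$;
\item $s$ preserves the $\Pi$-orbit of each pair in $W$, where $g(x,w)=(gx,gwg^{-1})$;
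\item if $g\in\Pi$ and $g\phi$ fixes a vertex $x$, then $ad(g)\alpha$ is trivial on $H_1(\Pi_x;\ZZ/6)$.
\end{itemize}
\end{definition}

Let $O(M)$ be the group of automorphisms of $M$ modulo those induced by $\Pi$. For a band $(B,v)$, let $\Pi_B$ be the stabilizer of a component of the preimage of $B$ in $X$. Its conjugacy class is preserved by $O(M)$. Let $O_1(M)\leq O(M)$ be defined by the conditions $\chi_v\pi\alpha=\chi_v\pi$ on $\Pi_B$, for all bands. Bands serve only to handle the family $\cG$.

We call a subgroup $S\leq O(M)$ \textit{admissible} if:
\begin{itemize}
\item[(i)] $S$ is torsion-free;
\item[(ii)] $S$ contains a subgroup of finite index of $O_1(M)$;
\item[(iii)] $S$ has finite index in the common stabilizer in $O(M)$ of finitely many subspaces of $H_1(\Pi;\QQ)$.
\end{itemize}

\begin{theorem}\label{models}
For every model $M$, every admissible subgroup $S$ of $O(M)$ is of type F.
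\end{theorem}

\begin{proof}
Let $n$ be the largest size of an irreducible set contained in the type of a cell. For each irreducible $\Lambda\subset\cV$ of size $n$, the cells of $X/\Pi$ whose type contains $\Lambda$ form a subgraph. Let $m$ be the total number of components of these subgraphs. We argue by induction on $(n,m)$, ordered lexicographically.

\step{1}{The case $n\leq1$.}
The vertex groups $A_y$ and edge groups $A_e$ of the quotient graph of groups are free abelian. Let $L$ be the group of families $(\alpha_y)\in\prod GL(A_y)$, trivial modulo 6, which preserve the edge subgroups and induce the same automorphism of each $A_e$ from both ends. Let $U=\bigoplus A_{o(e)}$, where $e$ runs over the oriented edges and $o(e)$ is the origin of $e$. The group $U\rtimes L$ acts on the path group of the graph of groups by
\[a\mapsto\alpha_y(a)\quad(a\in A_y),\qquad e\mapsto c_e\,e\,c_{\bar e}^{-1}\quad((c_e)\in U).\]
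Up to $\Pi$, every automorphism of $M$ arises in this way (see \cite{BJ}). The group $U\rtimes L$ is an arithmetic subgroup of the linear algebraic $\QQ$-group defined by the same linear conditions. Let $\widehat S\leq U\rtimes L$ be the preimage of $S$.

Represent $(x,w)\in W$ by a reduced word $a_0e_1a_1\cdots e_ka_k$ based at the image $y$ of $x$. The vectors $(a_0,\dots,a_k)$ of the words with this edge path form a free abelian group $V$, on which $U\rtimes L$ acts affinely. Let $V_0\leq V$ be generated by the vectors which move an element of $A_{e_i}$ across $e_i$, or an element of $A_y$ from one end of the word to the other. By the normal form theorem, the orbit of $(x,w)$ is preserved if and only if the class of $(a_i)$ in $V/V_0$ is fixed. Up to finite index, this means fixing a point of $(V/V_0)\otimes\QQ$, which is an algebraic condition. The action on $H_1(\Pi;\QQ)$ is algebraic as well, as one sees in the abelianized path group. By (iii), $\widehat S$ is an arithmetic subgroup of an algebraic $\QQ$-group.

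The image of an arithmetic group under a surjective $\QQ$-morphism is arithmetic (see \cite{Bo}), and torsion-free arithmetic groups are of type F (see \cite{BS}). Since $L$ is torsion-free, the image of $\widehat S$ in $L$ is of type F. The map $\widehat S\to L$ factors through $S$, because the vertex groups are abelian. The kernel of $S\to L$ is a torsion-free quotient of $\widehat S\cap U$, so it is free abelian of finite rank. Thus $S$ is of type F.

\step{2}{The pattern of a largest factor.}
Let $n\geq2$. Choose an irreducible set $\Lambda$ of size $n$ contained in a type, and a component $X_0$ of the forest of cells of $X$ whose type contains $\Lambda$. Let $N$ be the stabilizer of $X_0$ in $\Pi$. Distinct translates of $X_0$ are disjoint.

By the maximality of $n$, the stabilizer of a cell of $X_0$ has a unique subgroup which $\pi$ maps onto a conjugate of $G_\Lambda$, and this subgroup is a direct factor. It is therefore the same subgroup $Q$ for all cells of $X_0$, and $N$ normalizes it. After conjugating $\pi$, we identify $Q$ with $G_\Lambda$. By (P3), $N=Q\times C$, where $C$ is the centralizer of $Q$ in $N$. Let $q:N\to Q$ be the projection. For a cell $x$ of $X_0$, we have $\Pi_x=Q\times C_x$.

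Let $E_0$ be the group of automorphisms of $M$ which preserve $X_0$. It maps onto $O(M)$, and the kernel is the image of $N$. Every $s=(\alpha,\phi)\in E_0$ preserves $C$. To see this, compose $s$ with an element of $N$ so that it fixes a vertex $x\in X_0$. Then $\alpha(C_x)=C_x$ by (P6), so $q\alpha(Q)=Q$. Thus $q\alpha(C)$ is central in $Q$, hence trivial. So $s$ induces an element $\bar s\in Aut(Q)[6]$ of the quotient $N/C$.

Let $\partial X_0$ be the set of edges with exactly one endpoint in $X_0$, and set $D=\partial X_0/C$. This is a $Q$-set with finitely many orbits. The stabilizer of the class $[e]$ is the proper parabolic subgroup $q(\Pi_e)=\Pi_e\cap Q$.

For $(x,w)\in W$, let $\gamma$ be the concatenation of the geodesics $w^i[x,wx]$, $i\in\ZZ$. This path may backtrack or be constant. Call the pair \textit{internal} if $\gamma$ lies in a translate of $X_0$. We then replace the pair by a translate so that $x\in X_0$ and $w\in N$, and we include $q(w)$ among the elements $h_i$. If the pair is not internal, each maximal subpath in $X_0$ of a translate of $\gamma$ is finite. It is preceded by an edge $e$ and followed by an edge $e'$ of $\partial X_0$, and we declare $([e],[e'])$ to be a turn.

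This defines a pattern in $Q$. An element of $E_0$ agrees on each translate of $\gamma$ with an element of $\Pi$, and that element lies in $N$ if the translate meets $X_0$. So $E_0$ preserves each orbit of turns. Likewise it preserves each orbit in $D$ and the class of each $h_i$. Thus $E_0$ acts by symmetries.

\step{3}{Extending automorphisms of $Q$.}
Choose a component $D_j$ in each $Q$-orbit of components of $D$, and let $H_j$ be its stabilizer. Choose representatives $e$ of the $N$-orbits in $\partial X_0$, oriented away from $X_0$, whose classes lie in $\bigcup D_j$. Collapsing the translates of $X_0$ gives a graph of groups for $\Pi$ with a vertex group $N$. We use these representatives as lifts of the edges at that vertex.

Let $\theta\in Aut(Q)$, and suppose that $\theta=ad(c_e)$ on $P_{[e]}$ for each representative $e$, where $c_e\in Q$. Set $c_e=1$ for the edges issuing from the other vertices. Define $\Theta$ on the path group to be $\theta\times id$ on $N$, the identity on the other vertex groups, and $e\mapsto c_eec_{\bar e}^{-1}$ on edges. As $Q$ acts trivially on $X_0$, this gives an automorphism of $(\Pi,X)$ which fixes $X_0$ pointwise and is trivial on $X/\Pi$. For every band $(B,v)$, we have
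\begin{equation}\label{band}
\chi_v\pi\Theta=\chi_v\pi\quad\text{on }\Pi_B.
\end{equation}
Indeed, if $v\notin\Lambda$, then $\chi_v\pi$ kills $Q$, and $\Theta$ is the identity modulo the normal closure of $Q$. If $v\in\Lambda$, then $\Lambda\not\subset st(v)$. In that case $B$ misses the image of $X_0$, and $\Theta$ is a conjugation on $\Pi_B$.

Suppose in addition that $\theta\in Aut(Q)[6]$, that $\theta$ fixes the classes of the $h_i$, and that $\theta=ad(c_j)$ on $H_j$ for each $j$. Take $c_e=c_j$ when $[e]\in D_j$. \textit{Then $\Theta$ defines an element of $O_1(M)$.} It remains only to check the pairs $(x,w)\in W$. Internal pairs are preserved because $Q$ fixes $x$. For the others, write $w$ as a word following $\gamma$. A subword $\bar ege'$ with $g\in N$ comes from the turn $([e],q(g)[e'])$. Hence $[e]$ and $[e']$ lie in the same $D_j$ and $q(g)\in H_j$, so $\Theta$ fixes this subword. This settles the case where $x$ lies in no translate of $X_0$. If $x\in X_0$, the word has the form $g_0e'\cdots\bar eg_1$, with $q(g_1g_0)\in H_j$. After conjugating by an element of $Q$, we may assume that $q(g_0)=1$. Then $\Theta(x,w)=c_j(x,w)$.

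\step{4}{Two cocompact actions.}
The group $S$ acts on the complex $\cK$ of Proposition \ref{complex}. By Step 3 and (ii), its image in $Out(Q)$ contains a subgroup of finite index of $Out(Q;\cH_D^t)$. So there are finitely many orbits of simplices, and it suffices to prove that the stabilizer $S_T$ of each simplex $T$ is of type F.

If $T$ is a free splitting, take $\theta$ as in Remark \ref{grushko}, extend it to $\Theta$, and replace $\pi$ by $\pi\Theta^{-1}$. The types and $O(M)$ do not change, and by \eqref{band} neither does $O_1(M)$. We may thus assume that all stabilizers of $T$ are parabolic.

For each free component $D_j$, let $d_j\in D_j$ be the class of one of the chosen edges. An element of $O(M)_T$ has a lift $s\in E_0$ fixing $d_j$, unique up to $C$. By \eqref{rigid}, $\bar s$ fixes $H_j$ pointwise. By Lemma \ref{FH}, we obtain an action of $O(M)_T$ on each $F(H_j)$, and so on their product. Step 3, with $\theta=id$ and $c_j\in C_Q(H_j)$, gives an element of $O_1(M)$ which preserves $T$ and acts on $F(H_j)$ as $c_j^{-1}$. The $c_j$ can be chosen independently. By (ii) and Lemma \ref{FH}, $S_T$ acts cocompactly on $\prod F(H_j)$.

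Subdivide each edge of $T$ once. The stabilizer of a cell of the original product is then the stabilizer of a family of vertices $t_j\in F(H_j)$. Let $O'\leq O(M)_T$ be this stabilizer, and let $E_1$ be its preimage in $E_0$. \textit{It suffices to prove that $S'=S\cap O'$ is of type F.}

\step{5}{A $Q$-graph with smaller stabilizers.}
We enlarge $T$ to a graph $Z$. For each subgroup $P$ which is the normalizer in $Q$ of a non-trivial $P_d$, add a vertex $o_P$, and join it by an edge to every vertex of $T_P$. By (P3), $P$ is a proper self-normalizing parabolic subgroup. It is elliptic if $T$ is a free splitting, since $P_d$ then fixes a unique vertex.

Next we define a $Q$-equivariant map $p$ from $D$ to the vertex set. If $P_d\neq1$, let $p(d)=o_P$, where $P$ is the normalizer of $P_d$. In each orbit with trivial stabilizers, choose a representative $d$ in some $D_j$, using $d_j$ for its own orbit. If $D_j$ is free, set $p(d)=t_j$. Otherwise, set $p(d)=p(d')$, where $d'$ is a nearest point to $d$ with $P_{d'}\neq1$. By \eqref{rigid}, the stabilizer of $d$ in $E_1$ fixes $p(d)$. Hence $p$ is $E_1$-equivariant.

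Finally, for each ordered pair $(z,z')$ of distinct vertices which is the image of a turn under $p$, add one new edge from $z$ to $z'$. This completes $Z$. The quotient $Z/Q$ is finite, and all cell stabilizers are proper parabolic subgroups of $Q$. The group $E_1$ acts on $Z$, and by Lemma \ref{TP} it acts trivially on $Z/Q$.

Set $T_z=T_P$ if $z=o_P$, and $T_z=\{z\}$ if $z\in T$. Consider the following based loops in $Z$, together with their $Q$-translates.
\begin{itemize}
\item The triangles formed by $o_P$ and an edge of $T_P$.
\item For one new edge $(z,z')$ in each orbit, the loop which follows this edge, goes from $z'$ to $t'\in T_{z'}$, follows the geodesic of $T$ to $t\in T_z$, and returns to $z$. Here $[t,t']$ is the bridge between $T_z$ and $T_{z'}$ if these are disjoint, and $t=t'$ is any common vertex otherwise.
\end{itemize}
Filling in these loops makes $Z$ simply connected. They form finitely many $Q$-orbits, and by Lemma \ref{TP} each orbit is preserved by $E_1$.

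\step{6}{A new model.}
Let $N$ act on $Z$ through $q$. Replace $X_0$ by the 1-skeleton of $X_0\times Z$. Attach each edge $e\in\partial X_0$, with endpoint $x\in X_0$, at the vertex $(x,p([e]))$. Doing this equivariantly for all translates of $X_0$ gives a connected $\Pi$-graph $\widehat X$, which collapses onto $X$. The group $\Pi E_1$ acts on $\widehat X$, trivially on the finite quotient $\widehat X/\Pi$. A cell $(x,z)$ has stabilizer $C_x\times Q_z$, which $\pi$ maps onto a parabolic subgroup.

Let $X'$ be the universal cover of $\widehat X$. Let $\Pi'$ be the group of pairs formed by an element of $\Pi$ and a lift of its action to $X'$. Then $\Pi'$ maps onto $\Pi$ with kernel $\pi_1(\widehat X)$. Let $\pi'$ be the composite $\Pi'\to\Pi\to G$. The bands are the preimages in $\widehat X/\Pi=X'/\Pi'$ of the bands of $M$.

A vertex $\hat x\in\widehat X$, an element $g\in\Pi$ and a path from $\hat x$ to $g\hat x$ determine a $\Pi'$-orbit of pairs $(x',w')$. Let $W'$ consist of representatives of the finitely many orbits given by the following data.
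\begin{itemize}
\item With $g=1$: the boundaries of the squares of $X_0\times Z$, and the loops of Step 5 in the fibres $\{x\}\times Z$. The corresponding elements normally generate $\pi_1(\widehat X)$ in $\Pi'$, since filling them in gives a tree of simply connected spaces.
\item For a non-internal pair $(x,w)$, with $g=w$: one period, starting above $x$, of the following lift of $\gamma$. A maximal subpath in $X_0$ between $e$ and $e'$ is lifted to $X_0\times\{p([e])\}$, and is followed by the new edge from $p([e])$ to $p([e'])$ if these differ. Translates of $X_0$ are treated equivariantly.
\item For an internal pair $(x,w)$, with $g=w$: the path which follows geodesics of $X_0$ and of $T$ from $(x,t)$ to $(wx,t)$ and then to $(wx,q(w)t)$. Here $t$ is a vertex of $F(\langle q(w)\rangle)$.
\end{itemize}
The group $\Pi E_1$ preserves the $\Pi$-orbit of each of these data. For the first kind, this follows from Step 5, as $C$ and $Q$ act independently on $X_0$ and $Z$. For the second kind, an element which fixes $(x,w)$ fixes $\gamma$, and hence its lift. For the third kind, an element which fixes $(x,w)$ moves $t$ as some $g\in C_Q(q(w))$ does, by Lemma \ref{FH}, and this $g$ fixes $(x,w)$.

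We have defined a model $M'$, and lifting gives a homomorphism $O'\to O(M')$. It is injective, since an automorphism is recovered from its lift.

\textit{Its image has finite index.} An automorphism of $M'$ preserves $\pi_1(\widehat X)$, by the first item above. So it descends to an automorphism $(\alpha,\hat\phi)$ of $(\Pi,\widehat X)$ which is trivial on the quotient. The collapsed edges form a union of orbits, so it descends further to an automorphism $s=(\alpha,\phi)$ of $(\Pi,X)$. This automorphism preserves the orbit of each pair in $W$. On a subgroup of finite index of $O(M')$, the condition modulo 6 holds as well, so that $s$ is an automorphism of $M$. Assume this, and normalize so that $s\in E_0$.

The map $\hat\phi$ permutes the trees $X_0\times\{z\}$, so it has the form $\phi\times\psi$ on the 1-skeleton of $X_0\times Z$. Here $\psi$ is $\bar s$-equivariant and trivial on $Z/Q$. Therefore $\bar s\in A(T)$, and $\psi$ agrees with $\bar s$ on $T$. It also agrees with $\bar s$ on the vertices $o_P$, which are determined by their stabilizers. The attaching maps give $p\circ s=\psi\circ p$, so the class of $s$ fixes $(t_j)$. Thus $s\in E_1$. An edge of $Z$ is determined by its orbit and its endpoints, so $\hat\phi$ is the map induced by $s$. This proves the assertion.

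\textit{The subgroup $S'$ of $O(M')$ is admissible.} Condition (i) is clear. The subgroup of $\Pi'$ attached to a band maps onto the corresponding subgroup of $\Pi$. Hence $O_1(M')\cap O'\subset O_1(M)$, which gives (ii). For (iii), take the preimages of the given subspaces under the surjection $H_1(\Pi';\QQ)\to H_1(\Pi;\QQ)$.

Finally, types have changed only above $X_0$ and its translates, where $\Lambda$ has been replaced by proper subsets. So the subgraph attached to $\Lambda$ has lost one component. Any other irreducible set of size $n$ in the type of a cell of $X_0$ is disjoint from $\Lambda$. The subgraphs attached to the other sets are therefore replaced by their preimages under $\widehat X/\Pi\to X/\Pi$, a map with connected fibres. Hence $(n,m)$ has decreased, and $S'$ is of type F by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pointwise}, $Out(G;\cH^t)$ is the stabilizer of the conjugacy classes of all elements of the members of $\cH$. By Theorem \ref{chain}, it is the stabilizer of the classes of finitely many elements $w_1,\dots,w_r$.

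Write $\cG=\{G_{\Delta_1},\dots,G_{\Delta_k}\}$, and let $N_i$ be the normalizer of $G_{\Delta_i}$. Take $\Pi=G$ and $\pi=id$. Let $X$ be the tree with a fixed central vertex $x$ and with set of leaves $\bigsqcup G/N_i$. Let $W$ consist of the pairs $(x,w_j)$. Let $\Delta_i'$ be the set of vertices of $\Delta_i^\perp$ which are central in $N_i$. The bands are the pairs formed by the $i$-th leaf of $X/G$ and a vertex of $\Delta_i'$. As the $N_i$ are self-normalizing, $O(M)$ is the torsion-free group $Out(G;\{N_i\},\cH^t)[6]$.

Let $\alpha\in Aut(G)[6]$ preserve $N_i$. By (P6), applied in $N_i$, it preserves $G_{\Delta_i}\times G_{\Delta_i'}$. So it preserves $G_{\Delta_i}$ if and only if it preserves the span of $\Delta_i$ in $H_1(G;\QQ)$. This is the case if $\chi_v\alpha=\chi_v$ on $N_i$ for all $v\in\Delta_i'$. Hence $Out(G;\cG,\cH^t)[6]$ is the stabilizer of these spans in $O(M)$, and it contains $O_1(M)$. It is admissible, so it is of type F by Theorem \ref{models}.

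Its preimage in $Aut(G)$ is an extension with kernel $Inn(G)$. This kernel is a right-angled Artin group, so the preimage is of type F too.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{main} fails if $\cG$ may contain arbitrary finitely generated subgroups. Let $G=F_3\times F_3$, and let $K$ be the group of pairs $(a,b)$ with $ab^{-1}\in[F_3,F_3]$. It is generated by the diagonal and the elements $([a_i,a_j],1)$, where $a_1,a_2,a_3$ is a basis of $F_3$. The group $Out(G;\{K\},\{1\times F_3\}^t)$ is isomorphic to the kernel of $Out(F_3)\to GL_3(\ZZ)$. The second homology of this kernel is not finitely generated (see \cite{BBM}), so it is not even finitely presented.
\end{remark}

\end{document}
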